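\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\amod}{\mathfrak{mod}}
\newcommand{\brT}{\mathrm{br}T}

\title{Asymptotically rigid mapping class groups: Punctures and isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short and elementary solution to the isomorphism problem for braided Higman-Thompson groups. We show that the action of the asymptotically rigid mapping class group of a tree on its punctures is determined by the abstract group, and we read the parameters of $\brT_{n,m}$ from the cycle types occurring in this action. This reproves the isomorphism theorem of Genevois, Lonjou and Urech, and removes its exceptional case, as they conjectured.
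\end{abstract}

\tableofcontents

\section{Introduction}

Thickening an infinite locally finite planar tree $A$ and puncturing it at every vertex produces a surface $\mathscr{S}^\sharp(A)$, tiled by one polygon per vertex. The mapping classes that respect this tiling outside a compact set form the \emph{asymptotically rigid mapping class group} $\amod(A)$, introduced in \cite{GLU22} after the work of Funar and Kapoudjian \cite{FK08}. When $A$ is the tree $A_{n,m}$, with a root of degree $m$ and all other vertices of degree $n+1$, one obtains the \emph{braided Higman-Thompson group} $\brT_{n,m}$. It is an extension of the Higman-Thompson group $T_{n,m}$ by the infinite braid group $B_\infty$.

\begin{question}
Does the group $\brT_{n,m}$ determine the pair $(n,m)$?
\end{question}

\noindent Genevois, Lonjou and Urech conjectured that it does \cite[Conjecture~1.2]{GLU25}. Their main theorem on this problem \cite[Theorem~1.3]{GLU25} states that an isomorphism $\brT_{n,m} \simeq \brT_{r,s}$ forces either $(r,s)=(n,m)$, or $2 \leq m \leq \frac{n-1}{2}$ and $(r,s)=(n,n-1-m)$. In this article, we give a simpler proof of their theorem, which also excludes the second possibility.

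\begin{thm}\label{thm:main}
For integers $n,m,r,s \geq 2$, the groups $\brT_{n,m}$ and $\brT_{r,s}$ are isomorphic if and only if $(n,m)=(r,s)$.
\end{thm}

\noindent The argument of \cite{GLU25} recovers $n$ from the quotient $T_{n,m}$, using Brown's results on its normal subgroups and Rubin's reconstruction theorem. It then constrains $m$ by combining the classification of torsion from \cite{GLU22} with the abelianisation. The latter is computed from an explicit presentation, itself derived from an action on a cube complex. None of these results is used (or reproved) here. We only need textbook facts about braid groups, listed in Section~\ref{section:prelim}.

\medskip\noindent Our proof has two steps. The first one, valid for all trees, shows that the group remembers how it permutes the punctures, i.e.\ the set of vertices $V(A)$.

\begin{thm}\label{thm:punctures}
Let $A_1,A_2$ be infinite locally finite planar trees. For every isomorphism $\varphi : \amod(A_1) \to \amod(A_2)$, there is a bijection $f : V(A_1) \to V(A_2)$ such that $f(g \cdot v)= \varphi(g) \cdot f(v)$ for all $g \in \amod(A_1)$ and $v \in V(A_1)$.
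\end{thm}

\noindent The second step is a count. If an element of $\brT_{n,m}$ fixes exactly $k \geq 1$ punctures and permutes all the others in cycles of the same finite length, then the largest possible value of this length is $m+(k-1)(n-1)$. The cases $k=1$ and $k=2$ give $m$ and $n$.

\medskip\noindent Several ideas below have predecessors. Theorem~\ref{thm:punctures} is modelled on Artin's classification of the transitive actions of $B_k$ on $k$ points \cite{Art47}, later extended by Lin \cite{Lin04}. Comparing the supports of the images of the generators, and collapsing generators that both commute and braid, are classical devices in that subject. Lemma~\ref{lem:normal} is a variant of the displacement argument used in \cite[Section~5]{GLU25} to characterise $B_\infty$; see also Zaremsky's alternative for normal subgroups of braided Thompson groups \cite{Zar18}. The count in Section~\ref{section:iso} is a version for permutations of the study of torsion in \cite{GLU22}, the extra information being the number of fixed punctures. For related rigidity results on infinite-type surfaces, see \cite{BDR20, ADL}.

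\subsection*{Outline of the article}
Section~\ref{section:prelim} contains the definitions and the background on braids. Theorem~\ref{thm:punctures} is proved in Section~\ref{section:punctures}, and Theorem~\ref{thm:main} in Section~\ref{section:iso}.

\section{Preliminaries}\label{section:prelim}

All our trees are infinite, locally finite and properly embedded in the plane. The \emph{support} of a permutation is the set of points it moves, and the permutation is \emph{finitary} if this set is finite.

\subsection{Asymptotically rigid mapping class groups}

We follow \cite[Section~2]{GLU22}. The surface $\mathscr{S}^\sharp(A)$ is a closed regular neighbourhood of the tree $A$, with the vertices as punctures, which we treat as marked points. Cutting it along disjoint segments, one across each edge, divides it into once-punctured discs called \emph{polygons}. A subsurface $\Sigma$ is \emph{admissible} if it is the union of the polygons of a finite subtree; in particular, it is a disc. A homeomorphism $g$ is \emph{rigid outside $\Sigma$} if $g(\Sigma)$ is admissible and every polygon outside $\Sigma$ is sent to a polygon. This property persists when $\Sigma$ is enlarged. The group $\amod(A)$ consists of the isotopy classes of orientation-preserving homeomorphisms that are rigid outside some admissible subsurface. Its action on the punctures is denoted by
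\[\pi : \amod(A) \to \Sym(V(A)).\]
If $g$ is rigid outside $\Sigma$, it sends adjacent polygons outside $\Sigma$ to adjacent polygons. Hence:

\begin{fact}\label{fact:edges}
For every $g \in \amod(A)$, the permutation $\pi(g)$ sends all but finitely many edges of $A$ to edges.
\end{fact}

\noindent If $\Sigma$ is admissible with $k$ punctures, its mapping class group $\Mod(\Sigma)$ relative to the boundary is the braid group $B_k$. It embeds in $\amod(A)$, by extending homeomorphisms by the identity. We write $B_\infty(A)$ for the union of these subgroups.

\begin{fact}\label{fact:finitary}
An element $g \in \amod(A)$ belongs to $B_\infty(A)$ if and only if $\pi(g)$ is finitary. In particular, $B_\infty(A)$ is normal, and $\ker \pi$ is an increasing union of pure braid groups.
\end{fact}

\begin{proof}
One direction is clear. If $\pi(g)$ is finitary, choose $\Sigma$ containing its support and such that $g$ is rigid outside $\Sigma$. Then $g$ preserves every polygon outside $\Sigma$. So it preserves every cutting segment bounding such a polygon, together with its sides, hence with its orientation. After an isotopy, $g$ is the identity on the boundaries of $\Sigma$ and of these polygons. As a once-punctured disc has trivial mapping class group, a further isotopy makes $g$ the identity outside $\Sigma$.
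\end{proof}

\subsection{Braids and half-twists}

An \emph{arc} is a simple path in the interior of $\mathscr{S}^\sharp(A)$ that joins two distinct punctures and avoids the others. For instance, the edges of $A$ are arcs. Two arcs are \emph{adjacent} if their intersection is a single common endpoint. We denote by $\tau_\alpha \in B_\infty(A)$ the half-twist along an arc $\alpha$, so that $g \tau_\alpha g^{-1}= \tau_{g(\alpha)}$ for every $g \in \amod(A)$.

\medskip\noindent We say that two elements $a,b$ of a group \emph{braid} if $aba=bab$. Observe that \emph{two elements that both commute and braid are equal}. Since finitely many arcs always lie in an admissible disc, the following standard facts apply; see \cite[Sections~1.3, 4.2 and Chapter~9]{FM12}.
\begin{itemize}
\item[(B1)] Half-twists along disjoint arcs commute, and half-twists along adjacent arcs braid.
\item[(B2)] (Change of coordinates.) Up to isotopy, $B_\infty(A)$ acts transitively on ordered pairs of disjoint arcs, and on ordered pairs of adjacent arcs.
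\item[(B3)] If $k-1$ arcs concatenate to a simple path through all the $k$ punctures of a disc, their half-twists generate the braid group of this disc.
\item[(B4)] The morphism of pure braid groups $PB_k \to PB_{k-1}$ that forgets a strand has a free kernel.
\end{itemize}

\noindent Let us fix generators for $B_\infty(A)$. Exhaust the surface by admissible discs, adding one polygon at a time. A simple path in the interior of one of these discs does not disconnect the next one, so it can be prolonged to the new puncture from either end. Using the two ends alternately, we obtain an enumeration $(p_i)_{i \in \Z}$ of $V(A)$ and arcs $\alpha_i$ from $p_i$ to $p_{i+1}$, such that $\alpha_i$ and $\alpha_j$ are adjacent if $|i-j|=1$ and disjoint if $|i-j| \geq 2$. By (B3), the half-twists
\[\sigma_i:= \tau_{\alpha_i}, \qquad i \in \Z,\]
generate $B_\infty(A)$. As $\pi(\sigma_i)$ is the transposition $(p_i \ p_{i+1})$, the group $\pi(B_\infty(A))$ consists of all the finitary permutations of $V(A)$.

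\section{Recovering the action on the punctures}\label{section:punctures}

In this section, we prove Theorem~\ref{thm:punctures}. The main point is Proposition~\ref{prop:artin}, which recognises the standard action of $B_\infty(A)$. The two lemmas before it will serve to check its hypotheses.

\subsection{Identifying the generators}

\begin{lemma}\label{lem:normal}
If a normal subgroup $N \lhd \amod(A)$ is not contained in $B_\infty(A)$, then all the $\sigma_i$ are equal modulo $N$.
\end{lemma}

\begin{proof}
Let $g \in N \setminus B_\infty(A)$ be rigid outside $\Sigma$. By Fact~\ref{fact:finitary}, it moves vertices arbitrarily far from $\Sigma$. So we can find a path of length two in $A$, outside $\Sigma$, one of whose vertices is moved. The permutation $\pi(g)$ cannot preserve both edges of this path, so it sends one of them, say $e$, to an edge $e' \neq e$. As $g$ maps the two polygons covering $e$ onto the two polygons covering $e'$, the arc $g(e)$ is isotopic to $e'$. Thus $\tau_{e'}= g \tau_e g^{-1}$ is equal to $\tau_e$ modulo $N$.

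\medskip\noindent Starting from an endpoint of $e$ that is not on $e'$, draw an arc $\alpha$ adjacent to $e$ and disjoint from $e'$. Then $\tau_\alpha$ braids with $\tau_e$ and commutes with $\tau_{e'}$, so it is equal to $\tau_e$ modulo $N$. By (B2), every pair $(\sigma_i, \sigma_{i+1})$ is conjugate to $(\tau_e,\tau_\alpha)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $a_1, \ldots, a_4 \in PB_k$ be such that $a_i$ and $a_j$ braid if $|i-j|=1$ and commute if $|i-j| \geq 2$. Then $a_1=a_2=a_3=a_4$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, the group $PB_1$ being trivial. The $a_i$ have the same image in $PB_{k-1}$, so $u:=a_1a_4^{-1}$ and $v:=a_2a_4^{-1}$ lie in a free group by (B4). As $a_4$ commutes with $a_1$ and $a_2$, the elements $u$ and $v$ braid. In a free group, two elements satisfying a non-trivial relation commute. Hence $u=v$, that is, $a_1=a_2$. Now $a_3$ both commutes and braids with $a_2$, so $a_3=a_2$; and then $a_4=a_3$ for the same reason.
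\end{proof}

\subsection{Permutation representations of $B_\infty$}

\begin{prop}\label{prop:artin}
Let $X$ be an infinite set, let $\rho : B_\infty(A) \to \Sym(X)$ be a morphism, and set $s_i:= \rho(\sigma_i)$. Assume that the image of $\rho$ contains all the $3$-cycles, and that $s_is_j^{-1}$ is finitary for all $i,j$. Then there is an enumeration $(x_i)_{i \in \Z}$ of $X$ such that $s_i=(x_i \ x_{i+1})$ for every $i$.
\end{prop}

\begin{proof}
Let $S_i$ denote the support of $s_i$.

\begin{claim}\label{claim:disjoint}
If $|i-j| \geq 2$, then $S_i \cap S_j= \emptyset$.
\end{claim}

\noindent Given $x \in X$, choose two $3$-cycles whose supports intersect exactly in $x$. They are words in finitely many of the $s_i$. So, for all large $j$, the permutation $s_j$ commutes with both, preserves both supports, and therefore fixes $x$. Consequently, every finite subset of $X$ is fixed pointwise by $s_j$ for all large $j$.

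\medskip\noindent By (B2), the finitary permutations $s_0s_j^{-1}$, $j \geq 2$, are pairwise conjugate, so they all move the same finite number $c$ of points. If $Y \subset S_0$ is finite and $j$ is large, then $s_j$ fixes $Y$ pointwise, so $s_0s_j^{-1}$ moves every point of $Y$, and $|Y| \leq c$. Thus $S_0$ is finite, hence disjoint from $S_j$ for large $j$. Applying (B2) again gives the claim.

\begin{claim}\label{claim:swap}
If $|i-j|=1$, then $s_i(S_i \setminus S_j) \subset S_i \cap S_j$.
\end{claim}

\noindent Indeed, if $s_j$ fixes both $x$ and $s_i(x)$, then evaluating $s_is_js_i=s_js_is_j$ at $x$ gives $s_i^2(x)=s_i(x)$, so $x \notin S_i$. As $s_i$ preserves $S_i$, the claim follows.

\medskip\noindent Set $X_i:= S_{i-1} \cap S_i$. These sets are pairwise disjoint by Claim~\ref{claim:disjoint}, and Claim~\ref{claim:swap} reads
\[s_i(S_i \setminus X_i) \subset X_i \quad \text{and} \quad s_i(S_i \setminus X_{i+1}) \subset X_{i+1}.\]
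A point of $S_i$ outside $X_i \cup X_{i+1}$ would be sent into $X_i \cap X_{i+1}= \emptyset$. Therefore $S_i= X_i \sqcup X_{i+1}$, and $s_i$ exchanges $X_i$ and $X_{i+1}$. It follows that the $X_i$ are permuted by the image of $\rho$, and that they all have the same cardinality, which is non-zero as $\rho$ is non-trivial. Since the image of $\rho$ is transitive, they cover $X$.

\medskip\noindent Finally, suppose that $X_i$ contains two distinct points $x,y$, and let $z \in X_{i+1}$. The $3$-cycle $(x \ y \ z)$ sends $X_i$ to a set meeting both $X_i$ and $X_{i+1}$, which is impossible. So each $X_i$ is a singleton $\{x_i\}$, as required.
\end{proof}

\subsection{Isomorphisms respect the punctures}

\begin{proof}[Proof of Theorem~\ref{thm:punctures}]
Let $\pi_1,\pi_2$ be the two actions on the punctures, let $\sigma_i$ and $p_i$ refer to $A_1$, and set $X:=V(A_2)$. The statement is unchanged if we swap the two trees and replace $\varphi$ with $\varphi^{-1}$. We first show that we may assume
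\begin{equation}\label{eq:finitary}
\varphi(\sigma_i \sigma_j^{-1}) \in B_\infty(A_2) \quad \text{for all } i,j.
\end{equation}
If the normal subgroup $\varphi^{-1}(B_\infty(A_2))$ is not contained in $B_\infty(A_1)$, then \eqref{eq:finitary} holds by Lemma~\ref{lem:normal}. If it is contained in $B_\infty(A_1)$, then \eqref{eq:finitary} holds after the swap.

\medskip\noindent Set $\rho:= \pi_2 \circ \varphi$ and $H:= \rho(B_\infty(A_1))$. The group $H$ is non-trivial: otherwise, by Fact~\ref{fact:finitary}, the distinct elements $\varphi(\sigma_1), \ldots, \varphi(\sigma_4)$ would lie in a pure braid group, contradicting Lemma~\ref{lem:pure}. Moreover, $H$ is normalised by the image of $\pi_2$, hence by all the finitary permutations of $X$.

\medskip\noindent By a classical argument, it follows that $H$ contains all the $3$-cycles. Indeed, take $h \in H$ moving a point $x$, and a transposition $t=(x \ y)$ with $y \neq h(x)$. Then $hth^{-1} \cdot t \in H$ is a product of two distinct transpositions. Either it is a $3$-cycle, or it has the form $(a \ b)(c \ d)$ and its product with its conjugate $(a \ b)(d \ e)$ is a $3$-cycle. The other $3$-cycles are obtained by conjugation.

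\medskip\noindent Thanks to \eqref{eq:finitary}, Proposition~\ref{prop:artin} now applies. It provides a bijection $f : p_i \mapsto x_i$ from $V(A_1)$ to $X$ such that $\rho$ agrees with $\rho' : g \mapsto f \pi_1(g) f^{-1}$ on $B_\infty(A_1)$. For $g \in \amod(A_1)$ and $b \in B_\infty(A_1)$, the equality $\rho(gbg^{-1})= \rho'(gbg^{-1})$ says that $\rho(g)^{-1}\rho'(g)$ commutes with $\rho(b)$. So this permutation commutes with every transposition of $X$, and must be trivial. We conclude that $\rho= \rho'$.
\end{proof}

\section{Isomorphism problem}\label{section:iso}

It remains to find $n$ and $m$ in the action of $\brT_{n,m}$ on its punctures. For $k \geq 1$ and $\ell \geq 2$, we say that a permutation has \emph{type $(k,\ell)$} if it has exactly $k$ fixed points and all its other orbits have size $\ell$.

\begin{prop}\label{prop:count}
Let $n,m \geq 2$ and $k \geq 1$. The largest $\ell$ such that $\pi(\brT_{n,m})$ contains a permutation of type $(k,\ell)$ is
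\[q(k):= m+(k-1)(n-1).\]
\end{prop}

\begin{proof}
Notice that a subtree of $A_{n,m}$ with $h$ vertices, including the root, has exactly $q(h)$ neighbours outside itself. Indeed, the root has $m$ neighbours, and each added vertex replaces one neighbour with $n$ new ones.

\medskip\noindent Let $\Sigma$ be an admissible disc with $k$ punctures, including the root. Its complement consists of $q(k)$ branches, each a thickened copy of the rooted planar $n$-ary tree. Consider the \emph{rotation along $\Sigma$} from \cite{GLU22}: it carries each branch rigidly to the next one in the cyclic order, and it is the identity on a subdisc of $\Sigma$ containing the $k$ punctures. Its $q(k)$-th power preserves each branch with its planar structure, so it fixes every puncture. Hence the rotation induces a permutation of type $(k,q(k))$.

\medskip\noindent Conversely, let $\gamma \in \pi(\brT_{n,m})$ have type $(k,\ell)$. We will show that $\ell$ divides $q(k)$. By Fact~\ref{fact:edges}, and because the orbits of $\gamma$ are finite, there is a finite $\gamma$-invariant set of vertices $F$ containing the root, the $k$ fixed points, and both endpoints of every edge that is not sent to an edge. Thus $\gamma$ sends every edge with an endpoint outside $F$ to an edge. Let $K$ be the vertex set of the smallest subtree containing $F$, and let $\partial K$ be the set of its neighbours outside $K$.

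\begin{claim}
The finite sets $K$ and $\partial K$ are $\gamma$-invariant.
\end{claim}

\noindent A vertex of $K \setminus F$ is an inner vertex of a simple path whose endpoints are in $F$ and whose inner vertices are not. Every edge of this path has an endpoint outside $F$. So $\gamma$ sends it to a simple path with endpoints in $F$, which lies in $K$ since $A_{n,m}$ is a tree. This proves that $\gamma(K)=K$. Next, an edge from $K$ to $\partial K$ has an endpoint outside $F$, so it is sent to an edge, which again has exactly one endpoint in $K$. The claim is proved.

\medskip\noindent As all the fixed points of $\gamma$ lie in $K$, counting orbits gives $|K| \equiv k$ and $|\partial K| \equiv 0$ modulo $\ell$. Therefore
\[q(k) \equiv q(|K|) = |\partial K| \equiv 0 \pmod{\ell}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\brT_{n,m}$ and $\brT_{r,s}$ are isomorphic. By Theorem~\ref{thm:punctures}, the same types of permutations occur in their actions on the punctures. Proposition~\ref{prop:count} gives $m=s$ for $k=1$, and $m+n-1=s+r-1$ for $k=2$. Hence $(n,m)=(r,s)$. The converse is obvious.
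\end{proof}

\begin{ex}
The groups $\brT_{6,2}$ and $\brT_{6,3}$ form the first pair not distinguished in \cite{GLU25}. They have the same abelianisation and the same orders of torsion elements. However, only $\brT_{6,3}$ contains an element that fixes one puncture and permutes all the others in $3$-cycles.
\end{ex}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{GLU25}

\bibitem[ADL]{ADL}
J.~Aramayona, G.~Domat, and C.~J. Leininger.
\newblock Isomorphisms and commensurability of surface Houghton groups.
\newblock arXiv:2312.15330.

\bibitem[Art47]{Art47}
E.~Artin.
\newblock Braids and permutations.
\newblock {\em Ann. of Math. (2)}, 48:643--649, 1947.

\bibitem[BDR20]{BDR20}
J.~Bavard, S.~Dowdall, and K.~Rafi.
\newblock Isomorphisms between big mapping class groups.
\newblock {\em Int. Math. Res. Not.}, 2020(10):3084--3099, 2020.

\bibitem[FK08]{FK08}
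L.~Funar and C.~Kapoudjian.
\newblock The braided Ptolemy-Thompson group is finitely presented.
\newblock {\em Geom. Topol.}, 12(1):475--530, 2008.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit.
\newblock {\em A primer on mapping class groups}, volume~49 of {\em Princeton Mathematical Series}.
\newblock Princeton University Press, 2012.

\bibitem[GLU22]{GLU22}
A.~Genevois, A.~Lonjou, and C.~Urech.
\newblock Asymptotically rigid mapping class groups, I: Finiteness properties of braided Thompson's and Houghton's groups.
\newblock {\em Geom. Topol.}, 26(3):1385--1434, 2022.

\bibitem[GLU25]{GLU25}
A.~Genevois, A.~Lonjou, and C.~Urech.
\newblock Asymptotically rigid mapping class groups III: Presentations and isomorphisms.
\newblock arXiv:2510.11336, 2025.

\bibitem[Lin04]{Lin04}
V.~Lin.
\newblock Braids and permutations.
\newblock arXiv:math/0404528, 2004.

\bibitem[Zar18]{Zar18}
M.~C.~B. Zaremsky.
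\newblock On normal subgroups of the braided Thompson groups.
\newblock {\em Groups Geom. Dyn.}, 12(1):65--92, 2018.

\end{thebibliography}}

\end{document}
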